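\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dvol}{\,d\mathrm{vol}}

\begin{document}

\title[The logarithmic Sobolev inequality for submanifolds]{An elementary proof of the sharp logarithmic Sobolev inequality for submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Brendle's sharp logarithmic Sobolev inequality for submanifolds of Euclidean space, in every dimension and codimension. We dilate the submanifold, convolve with a Gaussian, and bound the derivative of the entropy by one application of the Cauchy--Schwarz inequality. No elliptic equation, transport problem or variational problem has to be solved.
\end{abstract}

\maketitle

\section{Introduction}

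\begin{theorem}[Brendle \cite{Br22}]\label{main}
Let $\Sigma$ be a compact submanifold of $\R^{n+m}$ of dimension $n\ge1$, without boundary, and let $H$ be its mean curvature vector. For every positive smooth function $f$ on $\Sigma$,
\begin{multline*}
\int_\Sigma f\Big(\log f+n+\frac n2\log(4\pi)\Big)\dvol
-\int_\Sigma\frac{|\nabla^\Sigma f|^2}{f}\dvol-\int_\Sigma f|H|^2\dvol\\
\le\Big(\int_\Sigma f\dvol\Big)\log\Big(\int_\Sigma f\dvol\Big).
\end{multline*}
\end{theorem}

Here $H$ is not averaged, so $H=\Delta_\Sigma x$, where $x$ is the position vector.

\subsection*{Previous proofs}
The inequality on $\R^n$ is due to Stam \cite{St} and Gross \cite{Gr}. Ecker \cite{Ec} proved a version for submanifolds with a non-sharp constant. We know of three proofs of Theorem~\ref{main}.

The simplest of them is Brendle's own \cite{Br22}, also presented in his 2026 survey \cite[\S4]{Br26}. It uses the Alexandrov--Bakelman--Pucci method. On each component of $\Sigma$ one solves an elliptic equation and uses the solution to map the normal bundle to $\R^{n+m}$. One shows that a contact set is mapped onto $\R^{n+m}$, computes the Jacobian in terms of the second fundamental form (a lemma from \cite{Br21}), estimates it, and applies the area formula.

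Balogh and Krist\'aly \cite{BK} use optimal transport on submanifolds. They also treat complete noncompact submanifolds and the equality cases. Chen and Ma \cite[\S3]{ChM}, working in Cartan--Hadamard manifolds with $n\ge2$, apply a sharp $L^2$ Michael--Simon inequality to the products $\Sigma^q$ and let $q\to\infty$. In Euclidean space that input is a theorem of Case and Mengesha \cite{CaM}, proved through a Yamabe-type variational problem.

\subsection*{What is new}
Section~\ref{proof} proves Theorem~\ref{main} using only integration by parts, the Cauchy--Schwarz inequality and Fatou's lemma. Each earlier proof rests on an existence theorem for an auxiliary problem, whereas here one differentiates an explicit function of one real variable. There is no contact set, Jacobian estimate or second fundamental form, and disconnected $\Sigma$ needs no separate treatment. The Euclidean inequality is not assumed. Since the proof uses so little smoothness, it extends to rectifiable varifolds. This is recorded in Section~\ref{var}, which is not needed for Theorem~\ref{main}.

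The method comes from information theory. Differentiating the entropy under Gaussian smoothing goes back to de Bruijn and Stam \cite{St}. Identity \eqref{deriv} below is a form of the formula of Guo, Shamai and Verd\'u \cite{GSV}. In the flat case our Cauchy--Schwarz step is the van Trees inequality \cite{vT}, and Raginsky and Sason \cite[\S3.2]{RS} combine these two facts to prove Stam's inequality. The new observation is that this argument can be run in the ambient space for a singular measure carried by $\Sigma$. It suffices to replace $\nabla\log f$ by $\nabla^\Sigma\log f+H$, and the codimension then cancels exactly.

\section{Proof of Theorem \ref{main}}\label{proof}

The difference of the two sides is homogeneous of degree one in $f$, so we may assume that $d\mu=f\dvol$ is a probability measure. Put
\[
V=\nabla^\Sigma\log f+H,\qquad
J=\int|V|^2\,d\mu=\int_\Sigma\Big(\frac{|\nabla^\Sigma f|^2}{f}+f|H|^2\Big)\dvol .
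\]
We will show that $J>0$ and
\begin{equation}\label{goal}
\int\log f\,d\mu\le\frac n2\log\frac{J}{2\pi e n}.
\end{equation}
This proves the theorem: by $\log s\le s-1$ with $s=2J/n$, the right side is at most $J-n-\frac n2\log(4\pi)$.

Multiplying $H=\Delta_\Sigma x$ by $\varphi f$ and integrating by parts gives
\begin{equation}\label{div}
\int(\nabla^\Sigma\varphi+\varphi V)\,d\mu=0\qquad\text{for every smooth function }\varphi .
\end{equation}

Let $N=n+m$ and let $g(z)=(2\pi)^{-N/2}e^{-|z|^2/2}$ on $\R^N$. For $r\ge0$ define
\[
u_r(y)=\int g(y-rx)\,d\mu(x),\qquad S(r)=\int_{\R^N}u_r\log u_r\,dy .
\]
Thus $u_r$ is the density of $y=rx+z$, where $x$ has law $\mu$ and $z$ is an independent standard Gaussian vector. We keep the relation $y=rx+z$ throughout, and write $\E$ for integration against the probability measure
\[
g(z)\,d\mu(x)\,dz=g(y-rx)\,d\mu(x)\,dy .
\]
Let $z^\top$ and $z^\perp$ be the parts of $z$ tangent and normal to $\Sigma$ at $x$. For each fixed $x$ they have mean zero, and mean square $n$ and $m$ respectively.

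Since $\Sigma$ is bounded, the following hold uniformly for bounded $r$: the kernel $g(y-rx)$ and its first derivatives are $O(e^{-|y|^2/4})$, while $\log u_r$ and $\nabla\log u_r$ are $O(1+|y|^2)$. Hence $S\in C^1[0,\infty)$, and we may differentiate under the integral sign and integrate by parts in $y$.

\subsection*{Step 1: an upper bound for $S$}
Fix $r>0$ and consider the vector fields
\[
A=z+\nabla\log u_r(y),\qquad B=V(x)+rz^\top .
\]
For each fixed $y$,
\[
\int A\,g(y-rx)\,d\mu(x)=0,\qquad \int B\,g(y-rx)\,d\mu(x)=0 .
\]
Indeed, as $\nabla g(z)=-zg(z)$, the first integral is $-\nabla u_r+\nabla u_r$, and the second is \eqref{div} with $\varphi(x)=g(y-rx)$. Therefore
\begin{equation}\label{orth}
\E\langle A,F(y)\rangle=\E\langle B,F(y)\rangle=0
\end{equation}
for every continuous vector field $F$ of polynomial growth.

We have $\int u_r\,dy=1$ and $\partial_r\, g(y-rx)=-\langle x,\nabla g(y-rx)\rangle$. Integrating by parts in $y$, and then using $\E\langle x,z\rangle=0$, we get
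\[
S'(r)=\int(\partial_ru_r)\log u_r\,dy=\E\langle x,\nabla\log u_r(y)\rangle=\E\langle x,A\rangle .
\]
Both $A+rx$ and $A-z$ are functions of $y$ alone. So \eqref{orth} gives
\begin{equation}\label{deriv}
rS'(r)=-\E|A|^2
\end{equation}
and $\E\langle A,B\rangle=\E\langle z,B\rangle=nr$. Also $\E|B|^2=J+nr^2$. By Cauchy--Schwarz, $\E|A|^2\ge n^2r^2/(J+nr^2)$, that is,
\[
S'(r)\le-\frac{n^2r}{J+nr^2}.
\]
As $S'$ is bounded near $0$, this forces $J>0$. Integrating, we obtain
\[
S(r)-S(0)\le-\frac n2\log\Big(1+\frac{nr^2}{J}\Big)\le-\frac n2\log\frac{nr^2}{J}.
\]
Since $u_0=g$, we have $S(0)=-\frac N2\log(2\pi e)$. Hence, for all $r>0$,
\begin{equation}\label{upper}
S(r)+n\log r\le\frac n2\log\frac{J}{2\pi en}-\frac m2\log(2\pi e).
\end{equation}

\subsection*{Step 2: the limit $r\to\infty$}
The left side of \eqref{upper} equals $\E\log U_r$, where
\[
U_r(x,z)=r^nu_r(rx+z)=r^n\int g\big(z-r(x'-x)\big)\,d\mu(x').
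\]
By compactness there is $\delta>0$ such that, for every $x\in\Sigma$, the submanifold contains a smooth graph $\{x+w+h_x(w):w\in T_x\Sigma,\ |w|<\delta\}$, with $h_x(w)\perp T_x\Sigma$, $|h_x(w)|\le|w|$ and $Dh_x(0)=0$. The area element of a graph is at least $dw$. Keeping only this part of $\Sigma$ and putting $w=v/r$, we find
\[
U_r(x,z)\ge\int_{v\in T_x\Sigma,\ |v|<r\delta}
g\big(z-v-rh_x(\tfrac vr)\big)\,f\big(x+\tfrac vr+h_x(\tfrac vr)\big)\,dv .
\]
As $r\to\infty$ we have $rh_x(v/r)\to0$, so Fatou's lemma gives
\begin{equation}\label{point}
\liminf_{r\to\infty}U_r(x,z)\ge f(x)\int_{T_x\Sigma}g(z-v)\,dv=f(x)\,(2\pi)^{-m/2}e^{-|z^\perp|^2/2}.
\end{equation}
For $r\ge1/\delta$, the region $|v|<1$ alone shows that $U_r(x,z)\ge c\,e^{-(|z|+2)^2/2}$, with $c>0$ independent of $r$, $x$ and $z$. Thus $\log U_r$ has an integrable lower bound independent of $r$. Fatou's lemma for the measure $g(z)\,d\mu(x)\,dz$, together with $\E|z^\perp|^2=m$, now gives
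\begin{equation}\label{lower}
\liminf_{r\to\infty}\big(S(r)+n\log r\big)\ge\int\log f\,d\mu-\frac m2\log(2\pi e).
\end{equation}
Comparing \eqref{upper} and \eqref{lower} proves \eqref{goal}, and with it Theorem~\ref{main}. \qed

\begin{remark}
For the standard Gaussian measure on an $n$-dimensional linear subspace, one computes $A=rB/(1+r^2)$. The Cauchy--Schwarz step is then an equality for every $r$, which explains why the constant comes out sharp.
\end{remark}

\section{A by-product: rectifiable varifolds}\label{var}

Extending the transport method to varifolds requires second-order structure theory; see Santilli \cite{Sa} for the isoperimetric inequality. The proof above needs only tangent planes and identity \eqref{div}. It yields the following statement, which we have not found in the literature. No integrality, lower density bound or compactness of the support is assumed.

\begin{theorem}\label{varifold}
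Let $\mu$ be a probability measure on $\R^N$ with density $f>0$ with respect to $\mathcal H^n$ on a countably $n$-rectifiable Borel set $\Sigma$. Suppose that some $V\in L^2(\mu;\R^N)$ satisfies \eqref{div} for all $\varphi\in C^1_c(\R^N)$. Then $(\log f)^+\in L^1(\mu)$ and
\[
2\pi en\,\exp\Big(\frac2n\int\log f\,d\mu\Big)\le\int|V|^2\,d\mu .
\]
\end{theorem}

The hypothesis says that $V$ is the generalized mean curvature of the varifold on $\Sigma$ with multiplicity $f$.

\begin{proof}
Let $D_\rho(x)$ be the closed ball in $\R^N$ of radius $\rho$ about $x$, and let $\omega_n$ be the volume of the unit ball in $\R^n$. We use three standard facts.
\begin{enumerate}
\item[(a)] For $\mu$-a.e.\ $x$ and all $\varphi\in C_c(\R^N)$,
\[
\lim_{r\to\infty}r^n\int\varphi\big(r(x'-x)\big)\,d\mu(x')=f(x)\int_{T_x\Sigma}\varphi(v)\,dv .
\]
In particular, $\rho^{-n}\mu(D_\rho(x))\to\omega_nf(x)$ as $\rho\to0$ \cite[\S11]{Si}.
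\item[(b)] The maximal function $\Lambda(x)=\sup_{\rho>0}\mu(D_\rho(x))^{-1}\int_{D_\rho(x)}|V|\,d\mu$ belongs to $L^2(\mu)$ \cite[Theorem 2.19]{Ma}.
\item[(c)] If $\Lambda(x)<\infty$, then $e^{\Lambda(x)\rho}\rho^{-n}\mu(D_\rho(x))$ is nondecreasing in $\rho$. This is Allard's monotonicity inequality \cite[5.1]{Al}, \cite[\S17]{Si}.
\end{enumerate}
Together they give, for $\mu$-a.e.\ $x$ and all $r\ge1$,
\begin{equation}\label{mass}
r^n\mu(D_{1/r}(x))\ge\omega_nf(x)e^{-\Lambda(x)} .
\end{equation}
Taking $r=1$ shows that $(\log f)^+\in L^1(\mu)$. We may assume $\log f\in L^1(\mu)$, since otherwise the left side of the asserted inequality is zero.

Suppose first that $\mu$ has compact support. Step 1 applies unchanged. In Step 2, \eqref{point} follows for $\mu$-a.e.\ $x$ from (a), by approximating $g(z-\cdot)$ from below in $C_c(\R^N)$. By \eqref{mass}, for $r\ge1$ we have the integrable lower bound
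\[
\log U_r(x,z)\ge\log f(x)-\Lambda(x)-\tfrac12(|z|+1)^2-C(n,N).
\]
So \eqref{lower} holds, and \eqref{goal} follows.

In general, take $\chi\in C_c^\infty(\R^N)$ with $0\le\chi\le1$ and $\chi=1$ near $0$. Put $\chi_k(x)=\chi(x/k)$ and $c_k=\int\chi_k^2\,d\mu$, so that $c_k\to1$. For large $k$, the compactly supported probability measure $\mu_k=c_k^{-1}\chi_k^2\mu$ satisfies the hypotheses on $\Sigma\cap\{\chi_k>0\}$, with $f_k=c_k^{-1}\chi_k^2f$ and $V_k=V+2\nabla^\Sigma\chi_k/\chi_k$. By dominated convergence,
\begin{align*}
\int|V_k|^2\,d\mu_k&=\frac1{c_k}\int|\chi_kV+2\nabla^\Sigma\chi_k|^2\,d\mu\longrightarrow\int|V|^2\,d\mu,\\
\int\log f_k\,d\mu_k&=\frac1{c_k}\int\big(\chi_k^2\log f+\chi_k^2\log\chi_k^2\big)\,d\mu-\log c_k\longrightarrow\int\log f\,d\mu .
\end{align*}
The inequality for $\mu_k$ therefore passes to the limit.
\end{proof}

\end{document}
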